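# Barcodes of logarithmic $k$-differentials: Local equations and good reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over the complex numbers, Chen, Grushevsky, Holmes, Möller and Schmitt identified logarithmic rubber differentials with multi-scale differentials, up to the global residue condition. For every $k\ge1$ and every signature, we give a normal form for the stack of rubber $k$-differentials at each of its points, away from an explicit set of primes. The equations are monomials, one for each bar in the persistence barcode of the level graph. The main component is smooth, and an explicit root construction turns it into the stack of multi-scale $k$-differentials. We also determine exactly the primes not dividing $k$ at which this compactification has good reduction.

## 1. Introduction

### 1.1. Background and main results

Fix $k\ge 1$ and integers $\mu=(m_1,\dots,m_n)$ with sum $k(2g-2)$, where $2g-2+n>0$. The *stratum* $\Omega$ parameterizes smooth pointed curves $(X,z_1,\dots,z_n)$ of genus $g$ with a $k$-differential of divisor $\sum m_jz_j$.

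There are two ways of letting such differentials degenerate. Flat geometry leads to multi-scale differentials [BCG+19b] and, through canonical covers, to multi-scale $k$-differentials [CMZ24]. Logarithmic geometry leads to the rubber space $\mathbf{Rub}=\mathbf{Rub}_{\mathcal L}$ of [MW20, CGH+25], where $\mathcal L=\omega^{\otimes k}(-\sum m_jz_j)$. For $k=1$ and over $\mathbb C$, Chen, Grushevsky, Holmes, Möller and Schmitt [CGH+25, Theorem 1.1] proved that $\mathbf{Rub}$ is the stack of multi-scale differentials with the global residue condition left out. They expected an analogue for $k>1$, and asked whether the smoothness of the multi-scale space can be seen on the logarithmic side.

Two recent papers go further. Write
$$M=\sum_{m_j>0}m_j,\qquad m_I=\sum_{j\in I}m_j\quad\text{for } I\subseteq\{1,\dots,n\}.$$
For $k=1$, Grushevsky, Holmes and Möller [GHM26] define the global residue condition over $\mathbb Z$. They show that it cuts out a smooth stack with normal crossings boundary at all primes $p>M$. For all $k$ and over $\mathbb C$, Möller and Prado [MP26] classify the irreducible components of $\mathbf{Rub}$. They find local equations that are products of level parameters and of functions specializing to the residue conditions.

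We give a monomial normal form for the whole of $\mathbf{Rub}$, for all $k$ and in mixed characteristic, and we find the exact set of good primes. We work over $\mathbb Z[1/k]$; primes dividing $k$ are not treated. Let $\Xi\subseteq\mathbf{Rub}$ be the scheme-theoretic closure of $\Omega_{\mathbb Q}$.

**Definition 1.1.** A prime $p\nmid k$ is *admissible* in the following cases:

1. $g=0$;
2. $g=1$, and $p$ divides no positive $m_I$;
3. $g\ge2$, $p>M-k$, and $p$ divides no positive $m_I$.

A point $x$ of $\mathbf{Rub}$ over an algebraically closed field $\mathbb K$ has a level graph. Each level passage $i$ has a parameter $t_i$ and an integer $a_i$, the least common multiple of the slopes crossing it. Each horizontal edge $e$ has a smoothing parameter $f_e$. In Section 3 we attach to $x$ a number $\varepsilon\in\{0,1\}$ and a *barcode* $\mathcal B$, which is a multiset of intervals of level passages. Let $\Lambda=\mathbb K$ in characteristic zero and $\Lambda=W(\mathbb K)$ otherwise, and let $R_x$ be the versal deformation ring of Section 2.1.

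**Theorem 1.2.** *If the characteristic of $\mathbb K$ is zero or admissible, then*
$$R_x\;\cong\;\Lambda[[\,t_i,\ f_e,\ y_b-\bar y_b,\ w_1,\dots,w_d\,]]\Big/\Big(y_b\prod_{i\in b}t_i^{a_i/k}\ :\ b\in\mathcal B\Big),$$
*where $d=2g-2+n+\varepsilon$ and $\bar y_b\in\Lambda$. The $y_b$ generate the ideal of $\Xi$. This ideal is also generated by the global residue conditions (3.1), and it is the kernel of the natural map $\mathcal O\to\mathcal O(\beta^{\min})$.*

Here $\beta^{\min}$ is the smallest value of the universal piecewise linear function. The last description of $\Xi$ therefore involves neither residues nor covers.

Let $\mathbf{Rub}^{1/k}\to\mathbf{Rub}$ extract a root of order $k/\gcd(k,a_i)$ from each $t_i$, and let $\Xi^{1/k}$ be the preimage of $\Xi$. The subscript "prim" denotes the open and closed locus where the canonical cover is connected.

**Theorem 1.3.** *Over $\mathbb C$, the stack $\mathbf{Rub}^{1/k}_{\rm prim}$ is isomorphic to the stack of generalized multi-scale $k$-differentials. The isomorphism identifies $\Xi^{1/k}_{\rm prim}$ with the stack of multi-scale $k$-differentials.*

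In particular, $\Xi_{\rm prim}$ and the multi-scale stack have the same coarse space. For $k>1$ the multi-scale space is described in [MP26, Theorem 2.2] as a normalization of the main components. By Theorem 1.2 these components are already smooth.

We say that $\Xi$ has *good reduction* at $p$ if, over $\mathbb Z_{(p)}$, it is smooth and its boundary is a relative normal crossings divisor.

**Theorem 1.4.** *Suppose that $\Omega_{\mathbb C}\neq\emptyset$, and let $p\nmid k$. Then $\Xi$ has good reduction at $p$ if and only if $p$ is admissible or $(g,k,M,p)=(2,2,4,3)$.*

For $k=1$ and $g\geq 2$, admissible means $p>M$. So the sufficient condition of [GHM26] is necessary for every non-empty stratum of genus at least two. For $k>1$ there can be good primes below $M$. For example, $7$ and $11$ are good for $k=6$ and $\mu=(12)$.

### 1.2. Applications

The normal form also controls the components that lie in the boundary.

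**Corollary 1.5.** *After inverting the non-admissible primes, $\mathbf{Rub}$ is flat over the base and has no embedded components. The normalization of its reduction is smooth over the base. Each irreducible component has multiplicity $\prod_i(a_i/k)$, where $i$ runs over the level passages of its generic level graph.*

For the double ramification locus without level structure, multiplicities were computed by Holmes and Schmitt [HS21].

The projectivization $\mathbb P\Xi$ is proper by [MW20]. The argument of [DM69] thus gives the following extension of [GHM26, Corollary 1.3].

**Corollary 1.6.** *If $p$ is admissible, then $\Omega_{\overline{\mathbb F}_p}$ and $\Omega_{\mathbb C}$ have the same number of connected components.*

### 1.3. Sketch of the proofs

On a component where the differential is a $k$-th power, the residues of a root sum to zero. These relations are Kirchhoff's law on the level graph, with monomials in the $t_i$ as coefficients. We show that they account for all obstructions to deforming a rubber differential. Since the levels are totally ordered, the algorithm for persistent homology [ELZ02, ZC05] then diagonalizes the relations.

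The deformation complex is a variant of those in [BCG+19a, HS21]. Residues at nodes over an Artinian base appear in [NW25, GHM26]. The view of the global residue condition as a harmonicity condition comes from [TT22].

To prove bad reduction, we find configurations whose residue conditions hold only modulo $p$ and place them in the boundary of $\Xi$. The simplest one comes from the modular curve $X_1(p)$, which [GHM26] studies as a multi-scale space.

### Outline of the paper

Section 2 introduces the Kirchhoff relations, and Section 3 diagonalizes them. Theorems 1.2, 1.3 and 1.4 are proved in Sections 4, 5 and 6 respectively.

## 2. Logarithmic rubber $k$-differentials

### 2.1. Local description

We follow [CGH+25, Sections 2 and 4]. An object of $\mathbf{Rub}$ consists of a stable log curve $X/B$, a piecewise linear function $\beta$ with slope zero on the legs, and an isomorphism $\varphi\colon\mathcal O_X(\beta)\to\mathcal L$. The values of $\beta$ at the vertices are totally ordered with maximum $0$. The difference of two consecutive values is divisible by the slope of every edge passing between them.

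Fix $x\in\mathbf{Rub}(\mathbb K)$, with curve $X$, graph $\Gamma$, and level function $\ell$ taking the values $0,-1,\dots,-N$. An edge $e$ has a slope $\kappa_e\ge0$, an upper end $e^+$ and a lower end $e^-$. Horizontal edges are oriented arbitrarily. The edge *crosses the passage* $i$ if $\ell(e^-)\le i<\ell(e^+)$.

The minimal characteristic monoid is free on generators $\pi_i$, one for each passage, and on the lengths $\delta_e$ of the horizontal edges. We have
$$\beta(v)=-\sum_{i\ge\ell(v)}a_i\pi_i,\qquad \delta_e=\sum_{e\text{ crosses }i}\frac{a_i}{\kappa_e}\,\pi_i\quad(e\text{ vertical}).$$
A *splitting* is a lift of this monoid to the log structure. It assigns functions $t_i$ to the $\pi_i$ and $f_e$ to the $\delta_e$. In lists of variables, only the horizontal $f_e$ are meant.

Fix a splitting at $x$, and consider deformations of $x$ with a splitting over Artinian local $\Lambda$-algebras $A$. The tangent sheaf of the log curve is $T=\omega_X(\sum z_j)^\vee$. Deformations of the log curve are unobstructed and have no infinitesimal automorphisms [Kat89, Section 3]. The function $\beta$ extends uniquely, triviality of $\mathcal L(-\beta)$ is a closed condition, and the choices of $\varphi$ form a torsor under $1+\mathfrak m_A$.

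Hence these deformations are pro-represented by a $\Lambda[[t,f]]$-algebra $R_x$. The splittings form a torsor under a torus. So $R_x$ is the completed local ring of a smooth chart of $\mathbf{Rub}_\Lambda$, whose relative dimension is the rank of the monoid.

Let $o_v$ be the lift of $\beta(v)$ given by the splitting. Then $\eta_v=\varphi(o_v)$ is a $k$-differential on the smooth part of the component $v$, with divisor $\sum m_jz_j$ there. At a node, choose log coordinates $\tilde u,\tilde u'$ whose product is the lift of $\delta_e$. The section $o_{e^+}\tilde u^{-\kappa_e}=o_{e^-}\tilde u'^{\kappa_e}$ generates $\mathcal O_X(\beta)$. Therefore
$$\eta_{e^+}=\lambda u^{\kappa_e}\Big(\frac{du}u\Big)^k,\qquad \eta_{e^-}=\lambda u'^{-\kappa_e}\Big(-\frac{du'}{u'}\Big)^k\tag{2.1}$$
for a unit $\lambda$ of $A[[u,u']]/(uu'-f_e)$. These are identities over $A((u))$ and $A((u'))$ respectively.

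### 2.2. Residues and the Kirchhoff relations

Let $C_v$ be the normalization of the component $v$ of $X$. Call $v$ *split* if, at $x$, the differential $\eta_v$ is the $k$-th power of a rational $1$-form on $C_v$, and $v$ carries no marking with $m_j<0$.

Let $V_0$ be the largest set of split vertices that is closed under moving along horizontal edges and up vertical edges. Let $E_0$ be the set of edges with an end in $V_0$. For $e\in E_0$ we have $e^+\in V_0$, hence $k\mid\kappa_e$. It follows that $k\mid a_i$ whenever $e$ crosses $i$. Put
$$s_i=t_i^{a_i/k},\qquad s_{[l,l')}=\prod_{l\le i<l'}s_i .$$
Passages with $k\nmid a_i$ will play no role, and for them we set $s_i=0$.

For $v\in V_0$, fix a root $\alpha_v$ of $\eta_v$ at $x$. It extends uniquely to every deformation, because $k$ is invertible. For $e\in E_0$, choose $\lambda^{1/k}$ so that $\alpha_{e^+}=\lambda^{1/k}u^{\kappa_e/k}\,du/u$, and set
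$$\alpha_e=-\lambda^{1/k}u'^{-\kappa_e/k}\,\frac{du'}{u'},\qquad r_e=\operatorname{Res}_{u'}\alpha_e\in A.$$
If $e^-\in V_0$, then $\alpha_{e^-}=\zeta_e\alpha_e$ on this branch, for a $k$-th root of unity $\zeta_e\in\Lambda$.

Write $\lambda^{1/k}=\sum_{l\ge0}c_lu'^l+\sum_{l>0}c'_lu^l$. Then $r_e=-c_{\kappa_e/k}$, and substituting $u'=f_e/u$ gives
$$\operatorname{Res}_u\alpha_{e^+}=-f_e^{\kappa_e/k}r_e=-s_{[\ell(e^-),\ell(e^+))}\,r_e .$$
Thus, for $v\in V_0$, the sum of the residues of $\alpha_v$ at the nodes is
$$K_v=\sum_{e^-=v}\zeta_er_e-\sum_{e^+=v}s_{[\ell(e^-),\ell(v))}\,r_e.\tag{2.2}$$
This computation uses $\varphi$ only near the nodes.

**Lemma 2.1.** *Let $X_A$ be a deformation of the curve $X$, and let $\alpha$ be a relative $1$-form defined at the generic point of the component $v$. Then the residues of $\alpha$ at the points of $C_v$ sum to zero. In particular, $K_v=0$ in $R_x$.*

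*Proof.* Let $Q$ be the local ring of $X_A$ at that generic point. For a branch of a node with coordinate $u$, consider the map $Q\to A((u))/A[[u]]$ of flat $A$-modules. It is surjective modulo $\mathfrak m_A$, hence surjective. Its kernel is therefore a flat deformation of the local ring of $C_v$, with completion $A[[u]]$. These rings complete the smooth part of the component to a smooth proper curve over $A$, to which the residue theorem applies. ∎

We obtain a homomorphism
$$P:=\Lambda[[\,t,\ f,\ r_e-\bar r_e\ (e\in E_0)\,]]\big/(K_v:v\in V_0)\longrightarrow R_x,\tag{2.3}$$
where $\bar r_e\in\Lambda$ lifts $r_e(x)$.

## 3. The barcode of a level graph

### 3.1. Bars and global residue conditions

Let $\Gamma_{>i}$ be the subgraph spanned by the vertices of level greater than $i$. Let $Y$ be $\Gamma$ or a connected component of some $\Gamma_{>i}$. If all vertices of $Y$ are split, then they lie in $V_0$. We call $Y$ *holomorphic* if this is the case and there are $k$-th roots of unity $\chi_v$, for $v\in Y$, with $\chi_{e^+}=\zeta_e\chi_{e^-}$ on all edges of $Y$. For $k=1$ this only says that $Y$ contains no marked pole. Set $\varepsilon=1$ if $\Gamma$ is holomorphic and $\varepsilon=0$ otherwise.

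For a passage $i$ and a holomorphic component $Y$ of $\Gamma_{>i}$, the *global residue condition* is the vanishing of
$$G_{i,Y}=\sum_{e^+\in Y,\ \ell(e^-)\le i}\chi_{e^+}\,s_{[\ell(e^-),i)}\,r_e.\tag{3.1}$$
For $k=1$ this is the condition of [BCG+19b, GHM26].

Order the vertices totally, with higher levels coming first.

**Definition 3.1.** For a vertex $v$, let $b(v)$ be the set of passages $i<\ell(v)$ such that $v$ is the first vertex of a holomorphic component of $\Gamma_{>i}$. The *barcode* $\mathcal B$ is the multiset of the non-empty $b(v)$, except that we omit the first vertex of $\Gamma$ when $\varepsilon=1$.

If $i$ lies in a bar, then some edge of $E_0$ leaves the corresponding component and crosses $i$. So $k\mid a_i$. Write $s_b=\prod_{i\in b}s_i$.

### 3.2. Diagonalization

In the next statement the $s_i$ and $r_e$ are indeterminates.

**Proposition 3.2.** *There is an invertible $\Lambda[s]$-linear change from the variables $r_e$ to variables $(y_b)_{b\in\mathcal B}$, $y'$, $y''$ such that*
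$$(K_v)=(y',\ s_by_b),\qquad (K_v,\ G_{i,Y})=(y',\ y_b).$$
*The tuple $y''$ has $|E_0|-|V_0|+\varepsilon$ entries.*

*Proof.* Define $\partial\colon\Lambda^{E_0}\to\Lambda^{V_0}$ by $\partial e=\zeta_ee^--e^+$, omitting the first term if $e^-\notin V_0$. Put $\ell(e)=\ell(e^-)$, and order $E_0$ with higher levels first.

An initial segment $S\subseteq E_0$ divides $V_0$ into connected components. Call such a component *balanced* if no edge of $S$ joins it to a vertex outside $V_0$ and it admits roots of unity $\chi_v$ as above. Modulo $\partial S$, each vertex is a root of unity times the first vertex of its component. The unbalanced components vanish in this quotient, since $1-\zeta$ is a unit of $\Lambda$ for every $k$-th root of unity $\zeta\ne1$. So the quotient is free on the first vertices of the balanced components.

Let $e$ be the edge following $S$. Subtract from it a combination of earlier edges to obtain $e'$ such that $\partial e'$ is a combination of those first vertices. At most two of them occur, and every non-zero coefficient is a unit.

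If $\partial e'\neq0$, pair $e$ with the last vertex $v$ that occurs, and put $v'=\partial e'$. This $v$ is exactly the vertex that ceases to be first in a balanced component when $e$ is added. So no vertex is paired twice, and $\ell(e)\le\ell(v)$. Put $v'=v$ for unpaired vertices. A balanced component for $S=E_0$ must be all of $\Gamma$, so there are $\varepsilon$ unpaired vertices.

For $S=\{e:\ell(e)>i\}$, the balanced components above the passage $i$ are the holomorphic components of $\Gamma_{>i}$. Hence $b(v)=[\ell(e),\ell(v))$ when $v$ is paired with $e$.

The $e'$ and the $v'$ form bases that are triangular with respect to the original ones. Put $\tau_l=s_{[l,0)}$ and $\rho=\sum\tau_{\ell(e)}r_e\,e$. By (2.2), we have $\partial\rho=\sum\tau_{\ell(v)}K_v\,v$. In the new bases, write
$$\rho=\sum\tau_{\ell(e)}y_e\,e',\qquad\partial\rho=\sum\tau_{\ell(v)}K'_v\,v'.$$
Since $\tau_l$ divides $\tau_{l'}$ for $l'\le l$, the substitutions $r\mapsto y$ and $K\mapsto K'$ are triangular and invertible over $\Lambda[s]$. Comparing the two expressions gives $K'_v=s_{b(v)}y_e$ if $v$ is paired with $e$, and $K'_v=0$ if $v$ is unpaired.

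Let $y_b$, $y'$ and $y''$ be the $y_e$ for which $e$ is, respectively, paired with $b(v)\ne\emptyset$, paired with $b(v)=\emptyset$, or unpaired. This proves the first equality and the count.

For the second equality, fix a passage $i$. Consider the linear forms $\phi$ on $\Lambda^{V_0}$ that kill $\partial e$ whenever $\ell(e)>i$, and the polynomials $\phi(\partial\rho)/\tau_i$. We compute these in two bases.

- The first basis consists of the coordinate forms of the vertices of level at most $i$, together with the forms given by $v\mapsto\chi_v$ on one holomorphic component $Y$ of $\Gamma_{>i}$ and by zero elsewhere. It yields multiples of the $K_v$, and the $-G_{i,Y}$.
- The second basis consists of the forms dual to those $v'$ that are not paired with an edge of level greater than $i$. Its non-zero values are the $s_{[\ell(e),i)}y_e$, for paired edges $e$ of level at most $i$.

Letting $i$ vary and using the first equality proves the second. ∎

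### 3.3. A worked example

Take $k=1$ and $\mu=(4,-2)$. Put both markings on a rational vertex at level $-2$, and attach elliptic tails at levels $0$ and $-1$. The bars are $\{-2,-1\}$ and $\{-2\}$, so the equations of Theorem 1.2 are
$$t_{-1}t_{-2}\,y_1=t_{-2}\,y_2=0.$$
This model has three components: the multi-scale locus $y_1=y_2=0$, the locus $t_{-1}=y_2=0$ of the same dimension, and the locus $t_{-2}=0$ of dimension one more.

## 4. Local equations of the rubber space

### 4.1. Obstructions

For $e\in E_0$, let $(0,\alpha_e)$ be the formal differential at the node that is zero on the upper branch and $\alpha_e$ on the lower one. Let $\Theta$ be the set of tuples $\theta=(\theta_v)$ of rational $1$-forms on the curves $C_v$ such that:

1. $\theta$ is a regular section of $\omega_X$ away from $E_0$, and lies in $\widehat\omega_X+\mathbb K\,(0,\alpha_e)$ at each $e\in E_0$;
2. $d(\theta_v^k/\eta_v)=0$ for all $v$.

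If $\alpha$ is an étale-local root of $\eta_v$, condition (2) says $d(\theta_v/\alpha)=0$. Thus $\Theta$ is a vector space. It contains each $\alpha_v$ with $v\in V_0$, extended by zero. Define the *defect* of $x$ to be $c=\dim\Theta-|V_0|$.

**Proposition 4.1.** *In every characteristic prime to $k$, there are power series $F_1,\dots,F_c$ with*
$$R_x\cong\Lambda[[\,t,\ f,\ y_b-\bar y_b,\ w_1,\dots,w_{d+c}\,]]\big/(s_by_b,\ F_1,\dots,F_c).$$

*Proof.* We compute the relative tangent and obstruction spaces of (2.3).

*The complex.* Let $\mathcal O'\subseteq\mathcal O_X$ be the sheaf of functions $q$ with $\operatorname{Res}(q\alpha_e)=0$ for all $e\in E_0$. Each $\alpha_e$ has a pole, so $\mathcal O_X/\mathcal O'$ has dimension $|E_0|$.

For a section $\xi$ of $T$, put $D\xi=L_\xi\eta_v/\eta_v$ on the component $v$, where $L_\xi$ is the Lie derivative. By (2.1) this is a regular function on $X$. It lies in $\mathcal O'$, because $(D\xi)\alpha_e=k\,d(\iota_\xi\alpha_e)$ has no residue. We obtain a complex $\mathcal C=[T\to\mathcal O']$ in degrees $0$ and $1$. Since $H^0(T)=0$, Riemann–Roch gives
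$$h^1(\mathcal C)-h^2(\mathcal C)=2g-2+n-|E_0|.\tag{4.1}$$

Choose a finite set $\Sigma\subset X$ containing the nodes, the markings, and a smooth point of each component. We use the affine cover given by $U=X\setminus\Sigma$ and an affine neighbourhood $U'$ of $\Sigma$. Then
$$H^2(\mathcal C)=\mathcal O(U\cap U')\big/\big(\mathcal O(U)+\mathcal O'(U')+D\,T(U\cap U')\big).$$
By Serre duality, the pairing $\sum_\Sigma\operatorname{Res}(q\theta)$ identifies $H^1(\mathcal O')^\vee$ with the tuples satisfying (1). Moreover,
$$(D\xi)\,\theta=k\,d(\iota_\xi\theta)-k\,(\iota_\xi\alpha)\,d(\theta/\alpha).$$
The Laurent expansions of $\xi\in T(U\cap U')$ along $\Sigma$ can be prescribed to any finite order. So $\theta$ annihilates all $D\xi$ exactly when (2) holds. Hence $H^2(\mathcal C)^\vee=\Theta$.

*Tangent vectors.* A first-order deformation with constant $t$, $f$ and $r$ is given by a vector field $\xi$ regluing $U$ to $U'$, together with changes of $\varphi$ by elements of $\mathcal O(U)$ and $\mathcal O'(U')$ that differ by $D\xi$. So the relative tangent space is $H^1(\mathcal C)$. By (4.1), its dimension is
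$$d'=2g-2+n-|E_0|+|V_0|+c.$$

*Obstructions.* Let $A'\to A$ be a surjection of Artinian local $P$-algebras whose kernel $J$ is killed by the maximal ideal. Let $R_x\to A$ be a $P$-homomorphism. Lift the corresponding log curve to $A'$, and lift $\varphi$ to $\varphi_U$ and $\varphi_{U'}$ on the two affine open sets.

Multiplying $\varphi_{U'}$ by $1+q$, with $q\in J\otimes\mathcal O(U')$, changes $r_e$ by $\operatorname{Res}(q\alpha_e)/k$. We can therefore arrange that the residues of $\varphi_{U'}$ are those prescribed by $P\to A'$.

Now write $\varphi_U=(1+q)\varphi_{U'}$ with $q\in J\otimes\mathcal O(U\cap U')$. Changing $\varphi_U$, $\varphi_{U'}$ or the lifted curve changes $q$ by an arbitrary element of $J\otimes\mathcal O(U)$, $J\otimes\mathcal O'(U')$ or $J\otimes D\,T(U\cap U')$ respectively. Thus the class of $q$ in $J\otimes H^2(\mathcal C)$ is a functorial obstruction, and it vanishes exactly when a lift exists.

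For $v\in V_0$, the two lifts of $\alpha_v$ satisfy $\alpha_{v,U}-\alpha_{v,U'}=q\alpha_v/k$. The residues of $\alpha_{v,U}$ along $\Sigma$ sum to zero by Lemma 2.1. Those of $\alpha_{v,U'}$ sum to $K_v$, which is zero because $A'$ is a $P$-algebra. So $q$ pairs to zero with every $\alpha_v$. The obstruction therefore lies in $J\otimes(\Theta/\langle\alpha_v\rangle)^\vee$, and the second factor has dimension $c$.

The usual presentation of a deformation ring by its tangent and obstruction spaces now shows that $R_x$ is a quotient of a power series ring over $P$ in $d'$ variables by $c$ equations. Apply Proposition 3.2 to $P$, eliminate $y'$, and count the translates of $y''$ among the variables $w$. The number of these variables becomes $d'+|E_0|-|V_0|+\varepsilon=d+c$. ∎

### 4.2. Vanishing of the defect

A *rational tail* is a connected subcurve of arithmetic genus zero that meets the rest of $X$ in one node. If the tail carries the markings $I$, then by degree the differential on the other side has order $m_I$ at that node.

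**Lemma 4.2.** *A zero of $\eta_v$ of order at least $M-k$ is a marking or the attaching point of a rational tail. In particular, its order is some $m_I$.*

*Proof.* A zero that is not a marking is the upper end of a vertical edge $e$, and has order $\kappa_e-k$. Let $Z$ be the connected component containing $e^-$ of the part of $\Gamma$ strictly below $v$. Let $g_Z$ be its arithmetic genus and $I$ its set of markings. Adding the degrees over $Z$ gives
$$\kappa_e-k=m_I-2kg_Z-\sum_{\tilde e}(\kappa_{\tilde e}+k),$$
where $\tilde e$ runs over the other edges leaving $Z$. Unless $Z$ is a rational tail, the right side is at most $M-k-1$. ∎

**Proposition 4.3.** *If the characteristic is zero or admissible, then $c=0$.*

*Proof.* Let $\theta\in\Theta$ and put $\psi_v=\theta_v^k/\eta_v$.

*Reduction.* Suppose that all $\psi_v$ are constant, and let $W=\{v:\theta_v\ne0\}$. The vertices of $W$ are split. For $v\in W$, the form $\theta_v$ has a pole at each horizontal or upward edge. By (1), such an edge either lies in $E_0$ and leads into $V_0$, or is horizontal and leads into $W$. By maximality of $V_0$ we get $W\subseteq V_0$. So $\theta$ is a combination of the $\alpha_v$.

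It therefore suffices to show that the $\psi_v$ are constant. In characteristic zero this is condition (2). In characteristic $p$, that condition says that $\psi_v$ is a $p$-th power.

*The case $g\ge2$.* We use induction from the bottom level. Let $e$ be a vertical edge with $e^+=v$. By induction, $\theta_{e^-}$ is either zero or a constant multiple of a root of $\eta_{e^-}$. In the second case it has a pole of order at least two at $e$, so $e\in E_0$ and $\theta_{e^-}$ is a multiple of $\alpha_e$ there. In both cases the section of $\widehat\omega_X$ in (1) is zero on the lower branch. Hence $\theta_v$ is regular on the upper branch.

At horizontal and upward edges, (1) shows directly that $\psi_v$ is regular. So $\psi_v$ can have a pole only at a zero of $\eta_v$, and the order $m$ of that zero must satisfy
$$m=jp+ko\qquad\text{with } j\ge1,\ o=\operatorname{ord}\theta_v\ge0.\tag{4.2}$$
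As $p>M-k$, Lemma 4.2 gives $m=m_I\le M$. This forces $o=0$ and $p\mid m_I$, contrary to admissibility. Thus $\psi_v$ has no poles.

*The case $g=0$.* Call a maximal subcurve connected by horizontal edges a *summit* if no edge goes up from it. Every vertex of $V_0$ has a non-descending path to a summit contained in $V_0$. On such a summit, the orders at the markings and downward edges are non-negative. Their sum is $k(2\gamma-2)$, where $\gamma$ is the arithmetic genus of the summit, so $\gamma\ge1$. For $g=0$ we conclude that $V_0=\emptyset$ and $\Theta\subseteq H^0(\omega_X)=0$.

*The case $g=1$.* The curve consists of a *core*, which is smooth or a cycle, with rational trees attached. If $V_0\ne\emptyset$, its only summit contains the core.

Every edge of $E_0$ outside the core descends away from the core. Otherwise, take an outermost counterexample. Its outer end lies in $V_0$, and either is a rational summit or carries a $1$-form whose only pole is simple. Both are impossible.

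All these edges have slope $k$. Indeed, the differentials on the core have no zeros, and a rational split vertex whose only pole has order $2k$ has no zeros either.

We claim that $\theta_v$ is regular at each edge leading away from the core. If the edge lies in $E_0$, a simple pole would give $\psi_v$ a pole of order $k$, which is prime to $p$. If it does not, then $\theta$ is a section of $\omega_X$ on the whole tail beyond it, and so vanishes on that tail.

Consequently $\theta_v$ has at most simple poles at the nodes of the core if $v$ is in the core, and at most one double pole otherwise. By degree, a non-zero $\theta_v$ has no zeros. At a marking or outward edge, $\psi_v$ then has order $-m_I$ for some $I$, so $p\mid m_I$. Since $m_{I^c}=-m_I$, admissibility gives $m_I=0$.

This proves that $\psi_v$ is constant, unless the core is a cycle with a vertical edge and $v$ lies on it. In that case $V_0=\emptyset$, so a non-zero $\theta$ is non-zero on the entire cycle. All the $m_I$ along the cycle then vanish. So $\beta$ has constant slope around the cycle, and this slope must be zero, a contradiction. ∎

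### 4.3. Proofs of the normal form and its consequences

*Proof of Theorem 1.2.* The presentation follows from Propositions 4.1 and 4.3.

Scheme-theoretic closure commutes with the flat map $\operatorname{Spec}R_x\to\mathbf{Rub}$. Thus the ideal of $\Xi$ is the kernel of $R_x\to R_x[t^{-1},f^{-1}]\otimes\mathbb Q$. It contains every $y_b$. The quotient $R_x/(y_b)$ is either zero or $\Lambda[[t,f,w]]$, so the kernel equals $(y_b)$.

The same argument shows that $(y_b)$ is the annihilator of $\prod t_i^{a_i}$, which is the kernel of $\mathcal O\to\mathcal O(\beta^{\min})$. By Proposition 3.2, this ideal is generated by the $G_{i,Y}$. ∎

This proof uses only that $c=0$. So $\Xi$ is smooth with relative normal crossings boundary at each of its points of defect zero.

*Proof of Corollary 1.5.* The generators $s_by_b$ are squarefree in the $s_i$ and $y_b$. Hence they generate the intersection of the monomial ideals
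$$\mathfrak q_J=(s_i:i\in J)+(y_b:b\cap J=\emptyset).$$
The minimal $\mathfrak q_J$ are those for which each $i\in J$ is the only element of $J$ in some bar, and their radicals are incomparable.

In the power series ring, each $\mathfrak q_J$ is either the unit ideal or is primary of length $\prod_{i\in J}(a_i/k)$ at its radical. That radical is generated by part of a coordinate system over $\Lambda$. Its generic point retains exactly the passages in $J$, with the same $a_i$. All assertions follow. ∎

## 5. From logarithmic to multi-scale $k$-differentials

In this section we work over $\mathbb C$. The stack $\mathbf{Rub}^{1/k}$ parameterizes the rubber $k$-differentials for which every $\beta(v)$ is divisible by $k$.

The points and orbifold charts of the space of multi-scale $k$-differentials are constructed in [CMZ24, Sections 2 and 3]. We use the corresponding notion of family. A *generalized multi-scale $k$-differential* consists of:

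- a connected admissible $\boldsymbol\mu_k$-cover $\widehat X\to X$ of a stable $n$-pointed curve of genus $g$, with $\gcd(k,m_j)$ unordered marked points over $z_j$;
- a generalized simple multi-scale differential on $\widehat X$, in the sense of [CGH+25, Section 3], of order $(m_j+k)/\gcd(k,m_j)-1$ at these points.

We require that $\boldsymbol\mu_k$ acts on all rescaled differentials by the standard character and preserves the prong-matchings. The word "generalized" is dropped when the global residue condition holds on $\widehat X$.

*Proof of Theorem 1.3.* *Step 1: logarithmic reformulation.* By [CGH+25, Theorem 1.1], the differential on $\widehat X$ is a minimal rubber differential. The group $\boldsymbol\mu_k$ acts on the log structure of its base, which has one rank-one summand for each passage and one for each horizontal edge.

Under that equivalence, changes of log splitting correspond to level rotations. Our equivariance condition therefore says that the action on the summands of the first kind is trivial. The horizontal edges are permuted freely, since a stabilizer would fix a non-zero residue. Identifying the summands in each orbit gives the universal log structure with trivial action.

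So the generalized multi-scale $k$-differentials form the underlying stack of the log stack of rubber differentials $(\widehat X/B,\widehat\beta,\widehat\varphi)$ with an action of the stated kind over the log scheme $B$.

*Step 2: the canonical cover.* Take an object of $\mathbf{Rub}^{1/k}$ and a local generator $\varpi$ of $\omega_X(\sum z_j)$. Using the log structure at the markings, regard $\gamma=\varphi^{-1}(\varpi^k)$ as a section of $\mathsf M_X^{\rm gp}$. Changing $\varpi$ by a unit multiplies $\gamma$ by the $k$-th power of that unit. Hence the fine saturated log schemes of $k$-th roots of $\gamma$ glue to a Kummer étale $\boldsymbol\mu_k$-torsor $\widehat X\to X$. Since $o_v$ is étale locally a $k$-th power, this is the usual canonical cover of $\eta_v$ away from the nodes.

At a node, $\gamma$ is étale locally a $k$-th power times $\tilde u^{-\kappa_e}$. Put $\rho=k/\gcd(k,\kappa_e)$. As $k$ divides $\kappa_e\delta_e$, the length $\delta_e$ is divisible by $\rho$. So the cover consists there of $\gcd(k,\kappa_e)$ nodes
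$$\hat u\hat u'=f_e^{1/\rho},\qquad \hat u^\rho=u,\quad \hat u'^\rho=u'.$$
Thus $\widehat X/B$ is a stable log curve, possibly disconnected. Its connectedness is an open and closed condition on $B$.

Put $\widehat\beta=\beta/k$, and define $\widehat\varphi$ by $\gamma^{1/k}\mapsto\varpi$. The slopes of $\widehat\beta$ are $\kappa_e/\gcd(k,\kappa_e)$. The divisibility condition for $\widehat\beta$ says that each level difference of $\beta$ is divisible by $\operatorname{lcm}(k,\kappa_e)$ for all edges crossing it. This is the condition defining $\mathbf{Rub}^{1/k}$.

Conversely, take an equivariant object as in Step 1. The quotient $X=\widehat X/\boldsymbol\mu_k$ is a log curve, and $\widehat X\to X$ is a Kummer étale torsor [Moc95, Section 3]. The invariant data $k\widehat\beta$ and $\widehat\varphi^{\,k}$ descend to an object of $\mathbf{Rub}^{1/k}$. The root $\widehat\varphi$ maps $\widehat X$ equivariantly to the torsor of roots of this object, and a map of torsors is an isomorphism. The two constructions are therefore inverse to each other.

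*Step 3: the residue conditions.* For $k=1$, the multi-scale stack is the closure of the stratum in $\mathbf{Rub}$; see [CGH+25, Section 5.8] and [GHM26]. By Theorem 1.2, it remains to compare the equations (3.1) for $X$ and for $\widehat X$ over an Artinian base.

Let $\widehat Y$ be a component of $\widehat\Gamma_{>i}$ without marked poles. If some $\zeta\ne1$ stabilizes $\widehat Y$, then $G_{i,\widehat Y}=\zeta G_{i,\widehat Y}$, so this equation is vacuous. Otherwise $\widehat Y$ maps isomorphically to a component $Y$ of $\Gamma_{>i}$.

The sheets of the cover are the roots of the $\eta_v$, and at a node the sheet $\alpha_{e^+}$ is glued to the sheet $\alpha_e$. So the components $Y$ that arise are exactly the holomorphic ones. For these, $G_{i,\widehat Y}$ equals $G_{i,Y}$ up to a root of unity. The two closed substacks therefore agree. ∎

## 6. The primes of bad reduction

Fix a prime $p\nmid k$.

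### 6.1. Residue conditions that hold only modulo $p$

A *block* is a genus $h$ together with a signature $(\nu,\nu')$, where $\nu'=k(2h-2)-\nu$, of one of the following types:

- **(A)** $h=1$, and $\nu$ is a positive multiple of $p$;
- **(B)** $h\ge2$, $2h-1<p$, $\nu\in\{p,p+k\}$, $\nu<2p$ and $\nu'<p$;
- **(C)** $h=2$, $p=3$, $k\le2$ and $\nu=3+k$.

We denote it by $[h;\nu]$. In all cases $\nu'\notin\{0,-k\}$, and $\nu'\le-2$ if $k=1$.

A *trap* for a block is the following configuration of components. There is a rational component $w$ with two special points of orders $\nu$ and $\nu'$. Its only other special points join it to one leaf of genus $h$ in types (A) and (B), and to two leaves of genus one in type (C). Each leaf is smooth, has no further special point, and carries the $k$-th power of a holomorphic $1$-form.

**Lemma 6.1.** *In characteristic zero, the residues $r_e$ below the leaves of a trap do not all vanish. In characteristic $p$, they all vanish for exactly one pointed curve $w$.*

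*Proof.* In types (A) and (B), up to a scalar,
$$\eta_w=z^\nu(z-1)^{-2hk}dz^k.$$
A root has residue $\binom{\nu/k}{2h-1}$ at $z=1$. This rational number is non-zero, because $\nu/k\notin\{0,\dots,2h-2\}$. Its numerator has a factor $\nu/k$ or $\nu/k-1$ divisible by $p$, while $(2h-1)!$ is prime to $p$.

In type (C), up to a scalar,
$$\eta_w=z^{\nu'}(z-c_1)^{-2k}(z-c_2)^{-2k}dz^k.$$
Both residues vanish exactly when $(\nu'/k)(c_1-c_2)=2c_1=-2c_2$. This means $c_2=-c_1$ and $\nu'/k=1$. As $\nu'=k-3$, the last equation holds in characteristic $3$ and fails in characteristic zero. ∎

**Lemma 6.2.** *For every block, some $k$-differential of signature $(\nu,\nu')$ on a smooth curve in characteristic zero specializes to a trap in characteristic $p$.*

*Proof.* In type (A), take an elliptic curve with good reduction. Mark the origin and a non-zero $p$-torsion point that reduces to it.

In types (B) and (C), the prime $p$ is odd, so the leaves exist: use $dx/y$ on a hyperelliptic curve of odd degree. Let $x$ be a two-level point of the rubber space for $(\nu,\nu')$ given by a trap with vanishing residues. Here $\varepsilon=0$ and $d=2h$. By Propositions 3.2 and 4.1, the scheme $Z=\operatorname{Spec}R_x/(y_b)$ is non-empty and each of its components has dimension at least $2h+2$.

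By Lemma 6.1, the locus $t=0$ in $Z$ is supported in characteristic $p$. Its points are determined, up to finitely many choices, by the leaves with their $1$-forms and by the scale of $\eta_w$. The leaves depend on $2h$ parameters. In type (B) this follows from Theorem 1.2 with $k=1$, since $p>2h-2$. So this locus has dimension at most $2h+1$.

Next consider a smooth curve in characteristic $p$ with a differential $\eta$ of signature $(\nu,\nu')$. For $\theta\in\Theta$, the function $\theta^k/\eta$ is a $p$-th power. Since $\nu<2p$ and $\nu'<p$, its $p$-th root has degree at most one. That root is constant because $h>0$. So the defect is zero, and the stratum has dimension $2h$ in characteristic $p$. The closure of its preimage in $\operatorname{Spec}R_x$ has dimension at most $2h+1$.

The generic points of $Z$ thus lie over smooth curves in characteristic zero. ∎

**Lemma 6.3.** *If a point $x$ of $\Xi$ in characteristic $p$ contains a trap, then $\Xi$ does not have good reduction at $p$.*

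*Proof.* Each leaf is a holomorphic component above the passage $\ell(w)$, and its equation (3.1) is $r_e=0$. These equations hold on $\Xi$ in every characteristic, because $s_by_b=0$ in $R_x$.

Suppose the reduction is good. The $t_i$ and $f_e$ are non-units that vanish only on the boundary. So they vanish on the intersection of all boundary branches through $x$. This intersection is smooth over $\Lambda$, and hence has a $\Lambda$-point through $x$. That point lifts the trap to characteristic zero with vanishing residues, contradicting Lemma 6.1. ∎

### 6.2. Inserting a block

Choose $I$ with $m:=m_I>0$, and let $\mu'$ consist of the entries of $\mu$ outside $I$. If $k=1$ and $g\ge2$, we always take $I=\{j:m_j>0\}$. If $g\ge2$, we only use blocks with $\nu\in\{p,p+k\}$.

We consider two graphs. Each has three vertices: a smooth curve with the genus and signature of a block $[h;\nu]$, a rational curve $S$, and a smooth curve $S'$. The block meets $S$ at its point of order $\nu$ and $S'$ at its point of order $\nu'$.

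- The *chain* requires $\nu=m$. The signature on $S$ is $((m_j)_{j\in I},-\nu-2k)$. The curve $S'$ has genus $g-h$ and signature $(\mu',-\nu'-2k)$.
- The *triangle* requires $\nu<m-k$. The signature on $S$ is $((m_j)_{j\in I},-\nu-2k,\nu-m)$. The curve $S'$ has genus $g-h-1$ and signature $(\mu',-\nu'-2k,m-\nu-2k)$. The last points of $S$ and $S'$ are joined.

Rational components with only two special points are contracted.

**Lemma 6.4.** *If the stratum required on $S'$ is non-empty in characteristic zero, then $\Xi$ does not have good reduction at $p$.*

*Proof.* All edges are vertical, and $S$ is the lower end of each of its edges. So there is a compatible level function. Any choice of differentials on the vertices gives a point of $\mathbf{Rub}$, since (2.1) can be achieved by rescaling a coordinate at each node.

We claim that this point has no bars. If $b(v)\neq\emptyset$, then $v$ is split and has no upward edge. So $v$ has positive genus, and all its orders are non-negative multiples of $k$. This excludes $S$ and the block. If $S'$ has positive genus, then $g\ge2$. For $k>1$ we then have $k\nmid\nu'$, which excludes $S'$. For $k=1$, the vertex $S'$ is split only if $\mu$ has no poles. In that case $\varepsilon=1$ and $S'$ is the first vertex of $\Gamma$, which is omitted from the barcode.

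By Theorem 1.2, the point lies in $\Xi$. Choose the differential on the block as in Lemma 6.2, and specialize using the properness of $\mathbb P\Xi$. The limit curve is glued from the stable reductions of the vertices. On each of its components, the differential is a rescaled limit of the given one. So the limit contains a trap, and Lemma 6.3 applies. ∎

### 6.3. Proof of Theorem 1.4

Admissible primes are good by Theorem 1.2.

*The exceptional case.* Let $(g,k,M,p)=(2,2,4,3)$. By (4.2) and Lemma 4.2, a point of positive defect has a marking or a rational tail with $m_I=3$. The stratum $(3,1)$ is empty. After forgetting the markings of order zero, we may therefore assume that $\mu$ is $(2,1,1)$ or $(1,1,1,1)$, and that $I$ omits one simple zero.

In characteristic zero, the hyperelliptic involution $\iota$ preserves the differential and moves every simple zero. It extends to the stable reduction. A point of $\Xi$ with a rational tail carrying $I$ would thus also have one carrying $\iota(I)$. These two sets overlap and are not nested, which is impossible for rational tails on a curve of positive genus. So the defect vanishes along $\Xi$, and the reduction is good.

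*The remaining primes.* Now let $p$ be neither admissible nor exceptional. We use the classification of empty strata [MS93, Boi15, GT17]. Over $\mathbb C$, a stratum of $k$-differentials, not required to be primitive, is empty only in the following cases:

- **(E1)** $k=1$, and there is exactly one pole, which is simple;
- **(E2)** the genus is one, and the non-zero orders are $(1,-1)$;
- **(E3)** $k=2$, the genus is two, and the non-zero orders are $(3,1)$.

For $k=1$, case (E2) is contained in (E1). In each situation below we give a graph to which Lemma 6.4 applies.

If $g=1$, choose $I$ with $m_I$ a positive multiple of $p$, and take the chain with block $[1;m_I]$. Here $S'$ is rational. From now on let $g\ge2$, so that $M\ge k(2g-2)\geq 2k$.

*Case 1: $p<M-k$.* Let $I=\{j:m_j>0\}$, and take the triangle with block $[1;p]$. Then $S'$ has genus $g-2$ and signature
$$(\mu',\ p-2k,\ M-p-2k).$$
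For $k=1$ its poles are those of $\mu$, so it exists because $\Omega_{\mathbb C}\neq\emptyset$. For $k>1$ we have $p\ne2k$, and only (E2) and (E3) can occur.

- In case (E2), $g=3$ and $p=2k\pm1$. If $p\ge5$, use the triangle with block $[2;p]$. If $p=3$, then $k=2$ and $M=8$, and we use $[2;5]$. In both cases the new $S'$ is rational.
- In case (E3), $g=4$, $k=2$, $M=12$ and $p\in\{5,7\}$. For $p=5$, use the triangle with block $[2;5]$. Then $S'$ has genus one and non-zero orders $(-3,3)$. For $p=7$, use $[3;7]$, for which $S'$ is rational.

*Case 2: $p=M-k$.* Here $p>k$. Also $p\ne2$, since otherwise $k=1$, $M=3$ and $g=2$, so that $\mu$ falls under (E1). With the same $I$, take the chain with block $[2;p+k]$. Then $S'$ has genus $g-2$ and signature $(\mu',p-3k)$.

For $k=1$ its poles are again those of $\mu$. It has at most one zero, which excludes (E3). In case (E2) with $k>1$, we have $g=3$ and $p=3k+1\ge7$. We then use the chain with block $[3;p+k]$, for which $S'$ is rational.

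*Case 3: $p>M-k$, and $p$ divides some $m_I>0$.* Now $p>k$ and $M<2p$, so $m_I=p$. If $k=1$, then $p=M$ and we can take $I=\{j:m_j>0\}$.

If $p>2g-1$, take the chain with block $[g;p]$. This is a block of type (B), because $\nu'\le M-p<p$. Here $S'$ is rational.

Otherwise $k(2g-3)<p\le2g-1$. For $k>1$ this forces $(g,k,M,p)=(2,2,4,3)$, which was excluded. For $k=1$, the value $M=2g-1$ puts $\mu$ under (E1). So $p=M=2g-2$, which means $p=g=2$. Take the chain with block $[1;2]$. Then $S'$ has genus one and all its orders are zero, so it exists. ∎
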